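\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\risk}{\mathfrak{R}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the minimax rates\\ for learning kernels in operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
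\maketitle
\vspace{-8mm}

Zhang, Wang and Lu determined the minimax rates for learning a kernel in an operator over spectral Sobolev classes, for normal operators with polynomial or exponential spectral decay. Their upper bound inverts a random normal matrix and controls its small eigenvalues by a PAC-Bayesian inequality. We give a short proof of their theorem in which no random matrix appears. We estimate each coefficient of the kernel by a sample mean, and then do the same for the residual on fresh data. The upper bound follows from one variance computation applied twice, and the lower bound from one two-point inequality averaged over signs. The hypotheses are unchanged, all four constants improve, and the bounds hold at finite sample size for any spectral decay.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integral, nonlocal and aggregation operators depend linearly on a kernel. Learning the kernel from data is therefore a linear regression problem: one estimates $\phi$ from $M$ independent pairs $(u^m,f^m)$ obeying
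\begin{equation}\label{eq:model}
f=R_\phi[u]+\varepsilon ,
\end{equation}
where the input $u$ is random, $R_\phi[u]$ is linear in $\phi$ and takes values in a Hilbert space, and $\varepsilon$ is noise. The problem is ill-posed because the normal operator $\calL$ of the regression is compact.

Zhang, Wang and Lu \cite{ZWL} found the minimax rates over Sobolev classes built from the eigenpairs $(\lambda_k,\psi_k)$ of $\calL$. Most of their work goes into showing that the empirical normal matrix in the basis $\{\psi_k\}$ can be safely inverted. The expectation of that matrix, however, is $\mathrm{diag}(\lambda_k)$, and in the minimax problem it is known. Dividing by $\lambda_k$ instead of inverting the matrix gives unbiased estimates of the coefficients. The price is an extra variance, proportional to the squared size of the kernel. Repeating the procedure on the residual makes this extra variance negligible.

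\subsection{Main results}

Let $\beta,L>0$, let $H^\beta_\rho(L)$ be the spectral Sobolev class of Definition~\ref{def:sobolev}, and denote the minimax risk by
\[
\risk_M:=\inf_{\widehat\phi}\ \sup_{\phi_*\in H^\beta_\rho(L)}\E_{\phi_*}\|\widehat\phi-\phi_*\|^2_{L^2_\rho}.
\]
We prove the main result of \cite[Theorems 3.4 and 4.1]{ZWL}, namely $\risk_M\asymp M^{-s}$ with the following exponents.
\begin{itemize}
\item For polynomial decay, $\lambda_k\asymp k^{-2r}$, one has $s=\dfrac{2\beta r}{2\beta r+2r+1}$.
\item For exponential decay, $\lambda_k\asymp e^{-rk}$, one has $s=\dfrac{\beta}{\beta+1}$.
\end{itemize}
The theorems of \cite{ZWL} also give explicit constants, and their upper constants do not involve the constant $\kappa$ of the fourth-moment condition. Theorems~\ref{thm:upper} and~\ref{thm:lower} keep both features and improve each constant; see Table~\ref{tab:constants}.

\vspace{2mm}\noindent\textbf{Main contributions.}
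The contribution is the proof, which rests on two short lemmas. Lemma~\ref{lem:step} replaces the cutoff event, the singular value decomposition, the PAC-Bayesian eigenvalue bound and the interlacing argument of \cite{ZWL}. Lemma~\ref{lem:twopoint} replaces the reduction from estimation to testing, the Neyman--Pearson lemma and Pinsker's inequality. Besides the Cauchy--Schwarz and Jensen inequalities, we use only the $L^2$ martingale convergence theorem, and only for infinite-dimensional outputs. The decay conditions enter at the very end, in evaluating a single function of the spectrum, so the same proof gives the order of $\risk_M$ for every spectrum.

\subsection{Related work}

The techniques used below have earlier sources, which we record here.

\vspace{2mm}\noindent\textbf{Learning kernels in operators.}
The model, the function classes and the theorem are due to \cite{ZWL}. The only earlier proof of the full statement that we know is the one given there. It uses the tamed least squares estimator of \cite{WSL} and the eigenvalue bounds developed in \cite{Mourtada}. We keep from \cite{ZWL} the idea of handling infinite-dimensional noise through finitely many coordinates. The polynomial rate also appears in functional linear regression \cite{HH} and in statistical inverse learning \cite{BM}.

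\vspace{2mm}\noindent\textbf{Series estimators in linear regression.}
For scalar outputs, Johannes \cite{Johannes} estimates the coefficients one at a time, dividing by estimated eigenvalues, under higher moment conditions. For finite-dimensional regression with known covariance, Liu, Zhang, Chen and Fang \cite{LZCF} analyze linear transforms of the empirical cross-moment under a fourth-moment condition. The first step of our estimator is of this type. In both works the upper bound involves the noise variance plus a term that depends on the signal, so a one-step bound of this kind does not give the constants of \cite{ZWL}.

\vspace{2mm}\noindent\textbf{Iteration on the residual.}
Estimating the coefficients of the residual from fresh samples is the device of Wasilkowski and Wo\'zniakowski \cite{WW} and Krieg \cite{Krieg} for Monte Carlo approximation from exact function values. Lemma~\ref{lem:step} is a noisy, ill-posed analogue of \cite[Lemma 1]{Krieg}. In statistics, the same device underlies one-step estimators \cite[Section 5.7]{vdV}.

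\vspace{2mm}\noindent\textbf{Lower bounds on hypercubes.}
We use the standard Hellinger form of Assouad's method \cite{Assouad,Tsybakov}. Matching a truncated series estimator with a rectangle inscribed in an ellipsoid is classical for Gaussian sequences \cite{DLM,DM}. For functional regression with Gaussian noise, see \cite{Johannes}.

\begin{table}[htbp]
\centering
\caption{The constants of \cite{ZWL} and of this paper, in the notation of \eqref{eq:constants}.}\label{tab:constants}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
 & \cite{ZWL} & This paper\\
\midrule
Upper bound, polynomial decay & $3\,C_{\rm up}$ & $2\,C_{\rm up}$\\
Upper bound, exponential decay & $2^{1+s}\,C_{\rm up}$ & $2\,C_{\rm up}$\\
Lower bound, both decays & $C_{\rm low}/16$ & $C_{\rm low}/(2e)$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:spaces} fixes the setting. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower rates. Appendix~\ref{app:pairing} settles a point of measurability.

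\vspace{2mm}\noindent\textbf{Notations.}
The symbols $\|\cdot\|$ and $\ip{\cdot,\cdot}_\rho$ refer to $L^2_\rho$, the subscript $\Y$ to the output space, and $|\cdot|$ to the Euclidean norm. The action of the noise or of the output on $y\in\Y$ is written $\ip{\varepsilon,y}$ or $\ip{f,y}$. The law of the data under the kernel $\phi$ is $\P_\phi$, with expectation $\E_\phi$.

\section{Function spaces of learning}\label{sec:spaces}

\subsection{Abstract model settings}

The kernel lies in $L^2_\rho$, where $\rho$ is a Borel measure on a compact subset of $\R^d$. The input takes values in a Banach space $\X$, the space $\Y$ is a separable Hilbert space, and each $R_\phi:\X\to\Y$ is measurable. The hypotheses are those of \cite{ZWL}, except that the decay conditions are optional and we allow every $r>0$ in (A1), rather than only $r>1/4$.

\begin{assumption}[Forward operator]\label{as:model}
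The map $\phi\mapsto R_\phi[u]$ is linear. The identity
\[
\ip{\calL\phi,\psi}_\rho=\E\ip{R_\phi[u],R_\psi[u]}_\Y,\qquad \phi,\psi\in L^2_\rho,
\]
defines a compact operator $\calL$ with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, infinite in number, and corresponding orthonormal eigenfunctions $\psi_1,\psi_2,\dots$.
\end{assumption}

The two decay conditions, with constants $b\ge a>0$ and $r>0$, are
\begin{itemize}
\item[(A1)] \textbf{polynomial decay:} $ak^{-2r}\le\lambda_k\le bk^{-2r}$ for all $k\geq1$;
\item[(A2)] \textbf{exponential decay:} $ae^{-rk}\le\lambda_k\le be^{-rk}$ for all $k\geq1$.
\end{itemize}

\begin{assumption}[Noise]\label{as:noise}
The noise is a linear map $y\mapsto\ip{\varepsilon,y}$ from $\Y$ to $L^2(\Omega)$, independent of $u$. There are $\sigma,\tau>0$ and an orthonormal basis $\{y_i\}$ of $\Y$ with the following properties.
\begin{itemize}
\item[\rm(B1)] For all $y\in\Y$, $\E\ip{\varepsilon,y}=0$ and $\E\ip{\varepsilon,y}^2\le\sigma^2\|y\|_\Y^2$.
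\item[\rm(B2)] For every finite $N\le\dim\Y$, the vector $(\ip{\varepsilon,y_i})_{i\le N}$ has a Lebesgue density $p_N$, and
\[
\int_{\R^N}p_N(x)\log\frac{p_N(x)}{p_N(x+w)}\,dx\le\frac\tau2|w|^2\qquad\text{for all }w\in\R^N.
\]
\end{itemize}
\end{assumption}

As in \cite{ZWL}, the data consist of the inputs $u^m$ and the coordinates
\[
\ip{f^m,y_i}=\ip{R_\phi[u^m],y_i}_\Y+\ip{\varepsilon^m,y_i},
\]
where the $(u^m,\varepsilon^m)$, $1\le m\le M$, are independent copies of $(u,\varepsilon)$. An estimator is a measurable function of the data with values in $L^2_\rho$.

Under (B1), the output can also be paired with any $\Y$-valued function $\eta$ of $u$ such that $\E\|\eta\|_\Y^2<\infty$. The pairing $\ip{f,\eta}$ is a function of the data, equals $\ip{R_\phi[u],\eta}_\Y+\ip{\varepsilon,\eta}$, and satisfies
\begin{equation}\label{eq:pairing}
\E[\ip{\varepsilon,\eta}\mid u]=0,\qquad \E\ip{\varepsilon,\eta}^2\le\sigma^2\,\E\|\eta\|_\Y^2 .
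\end{equation}
This is immediate when $\dim\Y<\infty$, and Appendix~\ref{app:pairing} checks the general case.

\subsection{Spectral Sobolev spaces}

\begin{definition}[Spectral Sobolev class]\label{def:sobolev}
For $\beta>0$, let $H^\beta_\rho$ be the space of all $\phi=\sum_k\theta_k\psi_k$ with $\sum_k\lambda_k^{-\beta}\theta_k^2<\infty$. The class $H^\beta_\rho(L)$ consists of those for which this sum is at most $L^2$.
\end{definition}

Since the eigenvalues are nonincreasing, every element of $H^\beta_\rho(L)$ satisfies
\begin{equation}\label{eq:tail}
\sum_{k>n}\theta_k^2\le L^2\lambda_{n+1}^\beta\qquad\text{for all }n\ge0 .
\end{equation}
Both of our bounds are expressed through the level at which variance and squared bias cross:
\begin{equation}\label{eq:delta}
\delta(v):=\max_{n\ge1}\,\min\{vS_n,\ L^2\lambda_n^\beta\},\qquad S_n:=\sum_{k=1}^n\lambda_k^{-1},\qquad v>0 .
\end{equation}
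The maximum is attained because $\lambda_n\to0$. We set $S_0=0$.

To state the rates, we put
\[
\begin{array}{llll}
s=\dfrac{2\beta r}{2\beta r+2r+1},\quad & A=\dfrac1a, & c=2^{-2\beta r}\quad & \text{under (A1)},\\[3mm]
s=\dfrac{\beta}{\beta+1}, & A=\dfrac{e^r}{a(e^r-1)},\quad & c=e^{-\beta r} & \text{under (A2)},
\end{array}
\]
and in both cases
\begin{equation}\label{eq:constants}
C_{\rm up}:=(2\sigma^2A)^s(b^\beta L^2)^{1-s},\qquad
C_{\rm low}:=c\,a^\beta L^2\gamma^{-s},\qquad \gamma:=\tau L^2b^{\beta+1}.
\end{equation}

\section{Minimax upper rates}\label{sec:upper}

\subsection{A two-step projection estimator}

Fix $n\ge0$ and let $\calH_n=\mathrm{span}\{\psi_k:k\le n\}$. Let $M\ge2$, and take two disjoint sets $I_1,I_2\subset\{1,\dots,M\}$ of size $J:=\lfloor M/2\rfloor$.

\begin{definition}[Two-step estimator]\label{def:est}
For $g\in\calH_n$ and $I\in\{I_1,I_2\}$, let
\[
T_I(g):=g+\sum_{k=1}^n\frac{\psi_k}{J\lambda_k}\sum_{m\in I}\ip{f^m-R_g[u^m],R_{\psi_k}[u^m]} .
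\]
The estimator is $\widehat\phi_{n,M}:=T_{I_2}(T_{I_1}(0))$.
\end{definition}

The map $T_I$ is a Newton step for least squares on $\calH_n$, with the Hessian replaced by its expectation. It uses the eigenpairs of $\calL$. This is legitimate because the law of $u$ is fixed in the definition of $\risk_M$. The estimator of \cite{ZWL} is also built from these eigenpairs, though it uses the eigenvalues only in its cutoff.

\subsection{Minimax upper rates}

As in \cite{ZWL}, the upper bound needs one more hypothesis.

\begin{assumption}[Fourth moment]\label{as:fourth}
There is $\kappa\geq1$ such that
\[
\E\|R_\phi[u]\|_\Y^4\le\kappa\,\big(\E\|R_\phi[u]\|_\Y^2\big)^2\qquad\text{for all }\phi\in H^\beta_\rho .
\]
\end{assumption}

\begin{theorem}[Minimax upper rate]\label{thm:upper}
Suppose that Assumptions~\ref{as:model}, \ref{as:noise}\,{\rm(B1)} and~\ref{as:fourth} hold, and let $K=\kappa\lambda_1/\sigma^2$. For every $M\ge2$,
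\begin{equation}\label{eq:upper}
\risk_M\le2\delta+\big(2K+K^2L^2\lambda_1^\beta\big)\delta^2,\qquad\text{where }\delta=\delta(\sigma^2/J).
\end{equation}
If {\rm(A1)} or {\rm(A2)} holds as well, then $\limsup_{M\to\infty}M^s\,\risk_M\le2\,C_{\rm up}$.
\end{theorem}

The proof applies the next lemma twice. The lemma itself is proved in Section~\ref{sec:step}.

\begin{lemma}[Error of one step]\label{lem:step}
Under the same three assumptions, for $\phi_*\in H^\beta_\rho(L)$ and every deterministic $g\in\calH_n$,
\[
\E_{\phi_*}\|T_I(g)-\phi_*\|^2\le\frac{S_n}{J}\big(\sigma^2+\kappa\lambda_1\|g-\phi_*\|^2\big)+L^2\lambda_{n+1}^\beta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $v=\sigma^2/J$, and let $n\ge0$ be the largest integer with $vS_n\le\delta$. Then $vS_{n+1}>\delta$, so \eqref{eq:delta} forces $L^2\lambda_{n+1}^\beta\le\delta$. Lemma~\ref{lem:step} now gives
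\[
\E_{\phi_*}\|T_I(g)-\phi_*\|^2\le2\delta+K\delta\,\|g-\phi_*\|^2 .
\]
Apply this to $I_1$ with $g=0$. Then, conditionally on the samples in $I_1$, apply it to $I_2$ with $g=T_{I_1}(0)$. We obtain
\[
\E_{\phi_*}\|\widehat\phi_{n,M}-\phi_*\|^2\le2\delta+K\delta\big(2\delta+K\delta\|\phi_*\|^2\big).
\]
Since $\|\phi_*\|^2\le L^2\lambda_1^\beta$ by \eqref{eq:tail}, this proves \eqref{eq:upper}. It remains to bound $\delta$.

\vspace{1mm}\noindent\textbf{Polynomial spectral decay.}
For all $n\ge1$ we have $S_n\le An^{1+2r}$ and $\lambda_n^\beta\le b^\beta n^{-2\beta r}$. Moreover, $s(1+2r)=(1-s)2\beta r$.

\vspace{1mm}\noindent\textbf{Exponential spectral decay.}
For all $n\ge1$ we have $S_n\le Ae^{rn}$ and $\lambda_n^\beta\le b^\beta e^{-\beta rn}$. Moreover, $s=(1-s)\beta$.

\vspace{1mm}
In both cases $n$ cancels when we apply $\min\{x,y\}\le x^sy^{1-s}$ in \eqref{eq:delta}, leaving
\[
\delta\le(Av)^s(b^\beta L^2)^{1-s}=C_{\rm up}\,(2J)^{-s}.
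\]
Insert this in \eqref{eq:upper} and use $2J/M\to1$.
\end{proof}

\subsection{Error of one step}\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $h=\phi_*-g$, which lies in $H^\beta_\rho$. For $k\le n$, the summands in Definition~\ref{def:est} are independent copies of
\[
\xi_k=\ip{R_h[u],R_{\psi_k}[u]}_\Y+\ip{\varepsilon,R_{\psi_k}[u]}.
\]
By \eqref{eq:pairing}, $\E\xi_k=\ip{\calL h,\psi_k}_\rho=\lambda_k\ip{h,\psi_k}_\rho$. Hence the $k$-th coefficient of $T_I(g)$ is an unbiased estimate of the $k$-th coefficient of $\phi_*$.

Again by \eqref{eq:pairing}, the cross term in $\E\xi_k^2$ vanishes. The Cauchy--Schwarz inequality, Assumption~\ref{as:fourth} and the identity $\E\|R_{\psi_k}[u]\|_\Y^2=\lambda_k$ give
\begin{align*}
\E\xi_k^2&\le\big(\E\|R_h[u]\|_\Y^4\big)^{1/2}\big(\E\|R_{\psi_k}[u]\|_\Y^4\big)^{1/2}+\sigma^2\lambda_k\\
&\le\kappa\ip{\calL h,h}_\rho\,\lambda_k+\sigma^2\lambda_k\ \le\ \lambda_k\big(\sigma^2+\kappa\lambda_1\|h\|^2\big).
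\end{align*}
So the $k$-th coefficient has variance at most $(\sigma^2+\kappa\lambda_1\|h\|^2)/(J\lambda_k)$. Sum over $k\le n$, and bound the remaining coefficients of $\phi_*$ by \eqref{eq:tail}.
\end{proof}

\begin{remark}
The first step alone attains the rate $M^{-s}$, but with $\sigma^2+\kappa\lambda_1^{1+\beta}L^2$ in place of $\sigma^2$. The second step is needed only to remove this term from the constant.
\end{remark}

\section{Minimax lower rates}\label{sec:lower}

\begin{theorem}[Minimax lower rate]\label{thm:lower}
Suppose that Assumptions~\ref{as:model} and~\ref{as:noise}\,{\rm(B2)} hold. For every $M\ge1$,
\begin{equation}\label{eq:lower}
\risk_M\ge\frac{\delta}{2e},\qquad\text{where }\delta=\delta\Big(\frac1{\tau M}\Big).
\end{equation}
If {\rm(A1)} or {\rm(A2)} holds as well, then $\liminf_{M\to\infty}M^s\,\risk_M\ge C_{\rm low}/(2e)$.
\end{theorem}

The function $\delta(\cdot)$ is bounded and nondecreasing, and $\delta(tv)\le t\,\delta(v)$ for $t\ge1$. Therefore \eqref{eq:upper} and \eqref{eq:lower} give $\risk_M\asymp\delta(1/M)$ without any decay condition.

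\subsection{The reduction scheme}

We average the risk over the vertices of a box inscribed in $H^\beta_\rho(L)$. Each edge of the box is handled by the following lemma, proved in Section~\ref{sec:twopoint}.

\begin{lemma}[Two-point bound]\label{lem:twopoint}
Suppose that Assumptions~\ref{as:model} and~\ref{as:noise}\,{\rm(B2)} hold. Let $\phi_\pm=\phi_0\pm t\psi_k$ with $\phi_0\in L^2_\rho$ and $t>0$. Every real measurable function $Z$ of the data satisfies
\begin{equation}\label{eq:twopoint}
\E_{\phi_+}(Z-t)^2+\E_{\phi_-}(Z+t)^2\ge2t^2\exp(-2\tau M\lambda_kt^2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ attain the maximum in \eqref{eq:delta} for $v=1/(\tau M)$, so that $\delta\le S_n/(\tau M)$ and $\delta\le L^2\lambda_n^\beta$. Define
\[
t_k:=\Big(\frac{\delta}{2\lambda_kS_n}\Big)^{1/2},\qquad \phi_\omega:=\sum_{k=1}^n\omega_kt_k\psi_k,\qquad\omega\in\{-1,1\}^n .
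\]
Then $\sum_{k\le n}t_k^2=\delta/2$ and $2\tau M\lambda_kt_k^2\le1$. Each $\phi_\omega$ lies in $H^\beta_\rho(L)$, since $\sum_{k\le n}\lambda_k^{-\beta}t_k^2\le\lambda_n^{-\beta}\delta/2\le L^2$.

Let $\widehat\phi$ be any estimator, and put $\widehat\theta_k=\ip{\widehat\phi,\psi_k}_\rho$. For each $k$, group the vectors $\omega$ into $2^{n-1}$ pairs that differ only in $\omega_k$, and apply Lemma~\ref{lem:twopoint} to every pair. This gives
\[
\max_\omega\E_{\phi_\omega}\|\widehat\phi-\phi_\omega\|^2
\ge\sum_{k=1}^n2^{-n}\sum_\omega\E_{\phi_\omega}(\widehat\theta_k-\omega_kt_k)^2
\ge\sum_{k=1}^n\frac{t_k^2}{e}=\frac{\delta}{2e},
\]
which is \eqref{eq:lower}. To bound $\delta$ from below, we test one index in \eqref{eq:delta}. Recall that $\gamma=\tau L^2b^{\beta+1}$ and $b\geq a$.

\vspace{1mm}\noindent\textbf{Polynomial spectral decay.}
Let $j=\lceil(\gamma M)^{1/(2\beta r+2r+1)}\rceil$. Then
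\[
\frac{S_{2j}}{\tau M}\ge\frac{j}{\tau M\lambda_j}\ge\frac{j^{1+2r}}{\tau Mb}\ge L^2b^\beta j^{-2\beta r}.
\]
At the index $2j$, both entries of the minimum are thus at least $L^2a^\beta(2j)^{-2\beta r}$. Hence $\delta\ge(1+o(1))\,C_{\rm low}M^{-s}$.

\vspace{1mm}\noindent\textbf{Exponential spectral decay.}
For $M>1/\gamma$, let $j=\big\lceil\frac{\log(\gamma M)}{(\beta+1)r}\big\rceil$. Then
\[
\frac{S_j}{\tau M}\ge\frac{e^{rj}}{\tau Mb}\ge L^2b^\beta e^{-\beta rj}.
\]
At the index $j$, both entries of the minimum are thus at least $L^2a^\beta e^{-\beta rj}$. Since $e^{-\beta rj}\ge e^{-\beta r}(\gamma M)^{-s}$, we get $\delta\ge C_{\rm low}M^{-s}$.
\end{proof}

\subsection{A two-point bound}\label{sec:twopoint}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
Let $\calF_N$ be the $\sigma$-algebra generated by the inputs and the first $N$ coordinates of each output.

\vspace{1mm}\noindent\textbf{Step 1: $Z$ is $\calF_N$-measurable.}
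Let $z_\pm(u)\in\R^N$ be the vector of the first $N$ coordinates of $R_{\phi_\pm}[u]$. Under $\P_{\phi_\pm}$, the truncated data $(u^m,x^m)_{m\le M}$ have density
\[
q_\pm=\prod_{m=1}^Mp_N\big(x^m-z_\pm(u^m)\big)
\]
with respect to $\mu=(\mathrm{Law}(u)\otimes dx)^{\otimes M}$. By Jensen's inequality and (B2), for every $w\in\R^N$,
\[
\int\sqrt{p_N(x)p_N(x+w)}\,dx\ge\exp\Big(-\frac12\int p_N(x)\log\frac{p_N(x)}{p_N(x+w)}\,dx\Big)\ge e^{-\tau|w|^2/4}.
\]
Take $w=z_+(u)-z_-(u)$, for which $|w|\le2t\|R_{\psi_k}[u]\|_\Y$. The product form of $q_\pm$ and a second use of Jensen's inequality give
\[
\alpha:=\int\sqrt{q_+q_-}\,d\mu\ge\Big(\E\exp\big(-\tau t^2\|R_{\psi_k}[u]\|_\Y^2\big)\Big)^M\ge\exp(-\tau M\lambda_kt^2).
\]
Now multiply $2t\le|Z-t|+|Z+t|$ by $\sqrt{q_+q_-}$, integrate, and apply the Cauchy--Schwarz inequality:
\[
2t\alpha\le\big(\E_{\phi_+}(Z-t)^2\big)^{1/2}+\big(\E_{\phi_-}(Z+t)^2\big)^{1/2}.
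\]
Squaring and using $(x+y)^2\le2x^2+2y^2$ yields \eqref{eq:twopoint}. If $\dim\Y<\infty$, take $N=\dim\Y$ and the proof is complete.

\vspace{1mm}\noindent\textbf{Step 2: general $Z$.}
We may assume that the left side of \eqref{eq:twopoint} is finite, so that $Z\in L^2(Q)$ for $Q=(\P_{\phi_+}+\P_{\phi_-})/2$. The $\calF_N$ increase and generate the $\sigma$-algebra of the data. By the $L^2$ martingale convergence theorem, $\E_Q[Z\mid\calF_N]\to Z$ in $L^2(Q)$, and hence in both $L^2(\P_{\phi_+})$ and $L^2(\P_{\phi_-})$. Apply Step~1 to $\E_Q[Z\mid\calF_N]$ and let $N\to\infty$.
\end{proof}

\appendix
\section{Pairing the output with a random vector}\label{app:pairing}

We verify \eqref{eq:pairing} when $\dim\Y=\infty$. Let $\eta$ be a function of $u$ with $\E\|\eta\|_\Y^2<\infty$, and let $\eta_N$ be its projection on $\mathrm{span}\{y_i:i\le N\}$. Put
\[
W_N=\sum_{i\le N}\ip{\varepsilon,y_i}\ip{\eta,y_i}_\Y,\qquad W_0=0 .
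\]
Independence of $\varepsilon$ and $u$, together with (B1), gives
\[
\E[W_N\mid u]=0,\qquad \E(W_N-W_{N'})^2\le\sigma^2\,\E\|\eta_N-\eta_{N'}\|_\Y^2 .
\]
So $W_N$ converges in $L^2$, and its limit $\ip{\varepsilon,\eta}$ satisfies \eqref{eq:pairing}. Choose a subsequence $N_j$ along which the convergence is almost sure. This choice does not involve the kernel. Define
\[
\ip{f,\eta}:=\lim_{j\to\infty}\sum_{i\le N_j}\ip{f,y_i}\ip{\eta,y_i}_\Y ,
\]
with the value $0$ where there is no finite limit. This is a measurable function of the data. For every kernel $\phi$, it equals $\ip{R_\phi[u],\eta}_\Y+\ip{\varepsilon,\eta}$ almost surely.

\end{document}
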